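\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\ep{\varepsilon}
\def\reach{\operatorname{reach}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A curse of dimensionality for the reach of isometrically embedded manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian embeddings move a manifold into finite dimensions while controlling its reach and nearly preserving its metric. Nash's theorem preserves the metric exactly, in a dimension that depends only on that of the manifold. We show that the two cannot be combined. For every $n$, a generic compact $C^2$ submanifold of $\R^n$ of dimension at least two has no isometric copy of positive reach in $\R^{n-1}$, and a generic one in Hilbert space has none in any finite dimension. The obstruction is local, and has a quantitative form for smooth manifolds and approximate isometries. The same argument produces $C^2$ tori, in every codimension from two upwards, each connected open piece of which is determined up to a rigid motion by its metric, among all $C^{1,1}$ immersions into the same space.
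\end{abstract}

\noindent\textit{AMS Subject Classification.} Primary: 53C42, 53C24; Secondary: 60G15, 60D05.

\noindent\textit{Keywords.} Reach, isometric embedding, dimension reduction, rigidity, Gaussian process.

\section{Introduction}

We take up two questions, one from manifold learning and one from the classical geometry of submanifolds. The first asks how far the ambient dimension of a manifold can be lowered if both its metric and its reach are to survive. The second asks whether a submanifold of very high codimension can be determined by its metric. A single construction answers both.

\subsection{Dimension reduction}
Let $M$ be a compact $m$-dimensional manifold carrying a smooth, centered, unit variance Gaussian process $f$. Adler, Krishnan, Taylor and Weinberger \cite{AKTW} map $M$ into the sphere $S^{k-1}$ by normalising a vector of $k$ independent copies of $f$. They prove that the reach of the image converges almost surely, as $k\to\infty$, to a constant determined by a parameter $\sigma_c^2(f)$. The induced metrics converge as well \cite{KTA}. Since the reach governs the sample size needed to learn a manifold \cite{NSW}, they read their theorem as evidence that reach suffers from no curse of ambient dimension.

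In this scheme the metric is recovered only in the limit. Nash's theorem \cite{Nash} is exact, and needs only $m(3m+11)/2$ dimensions. However, the curvature that it produces is controlled by derivatives of the metric about which the reach says nothing. One would like to have both: a manifold of given volume and reach should have an isometric copy of comparable reach, in a dimension that does not depend on where the manifold came from. We shall see that, typically, not even one dimension can be saved.

\subsection{Rigidity}
A submanifold of $\R^n$ is rigid if all its isometric copies in $\R^n$ are congruent to it. Classical rigidity theorems, such as Allendoerfer's \cite{All}, require small codimension, and for smooth manifolds some such restriction is unavoidable. Indeed, once $n$ exceeds Nash's bound there is an isometric copy in a hyperplane, and the hyperplane can be bent. We shall see that no restriction on the codimension is needed in the class of manifolds of positive reach.

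\subsection{Main results and structure of the paper}
The main result is Theorem \ref{main}. It implies that the least dimension in which a Riemannian metric on $M$ can be realised with positive reach takes every value
\[
2m,\ 2m+1,\ 2m+2,\ \dots,\ \infty,
\]
where $\infty$ means that Hilbert space suffices but no Euclidean space does. Theorem \ref{quant} treats smooth manifolds and copies whose metric is only correct up to a factor $1+\delta$. It gives manifolds of bounded volume, with reach bounded below, all of whose copies in $\R^k$ have reach tending to zero with $\delta$, at the rate
\[
\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^{1/4}
\]
or faster. Theorem \ref{rigid} gives the rigid submanifolds.

The idea is easily described. The curvature of a surface $\alpha(x)+\beta(y)$ in $\R^n$ is encoded by the kernel $\ip{\alpha''(x)}{\beta''(y)}$, which can have rank $n$. Suppose that an isometric copy $v$ in $\R^k$ has a nearly constant mixed derivative $v_{xy}$ on some square. Then $v$ is there nearly a surface of the same kind, and comparing ranks gives $k\ge n$. So, if $k<n$, then $v_{xy}$ must oscillate. We arrange for this to happen on many nested scales, and show that it forces $v_{xy}$ to be large.

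Section \ref{sec:reach} contains the definitions and a discussion of earlier work, and Section \ref{sec:main} states the results. The surfaces are constructed in Section \ref{sec:curv}. Section \ref{sec:key} states four lemmas and deduces the first two theorems from them, and Sections \ref{sec:l1}--\ref{sec:l4} prove the lemmas. Rigidity is treated in Section \ref{sec:rigid}, and an appendix contains a Gaussian calculation.

\section{Reach and isometric copies}\label{sec:reach}

\subsection{The definitions}
\begin{assumption}
$M$ is a smooth, compact, connected manifold without boundary, of dimension $m\ge2$. The space $H$ is either $\R^n$ or $\ell^2$.
\end{assumption}

A $C^1$ map $u:M\to H$ induces the form $g_u(X,Y)=\ip{du(X)}{du(Y)}$, and we write $d_u$ for the corresponding path distance. A map is $C^{1,1}$ if its first derivatives are locally Lipschitz. Charts are always defined on a neighbourhood of $[-2,3]^m$. A property is \emph{generic} in a Banach space if it holds on a countable intersection of open dense sets.

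The reach of a closed set $S\subset\R^k$ is the supremum of those $\tau$ for which every point at distance less than $\tau$ from $S$ has a unique nearest point in $S$. We need two facts about it. For a compact $C^2$ submanifold, Federer \cite[Theorem 4.18]{Fed} showed that
\begin{equation}\label{federer}
\frac1{\reach(S)}=\sup_{p\ne p'\in S}\frac{2\operatorname{dist}(p'-p,T_pS)}{|p'-p|^2}.
\end{equation}
In $\ell^2$ we take this as the definition. By Taylor's theorem, the image of a $C^2$ embedding of $M$ has positive reach. Secondly, let $d_S$ be the infimum of lengths of paths in $S$. If $S$ is any closed set of reach at least $\tau$, then \cite[Theorem 1]{BLW}
\begin{equation}\label{blw}
d_S(p,p')\le2\tau\arcsin\frac{|p-p'|}{2\tau}\qquad\text{whenever }|p-p'|<2\tau .
\end{equation}

If $u$ is an embedding, a \emph{$\delta$-copy} of $u(M)$ in $\R^k$ is a set $S\subset\R^k$ together with a bijection $v:M\to S$ such that
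\[
(1+\delta)^{-1}d_u(x,y)\le d_S(v(x),v(y))\le(1+\delta)\,d_u(x,y).
\]
A $0$-copy is called an \emph{isometric copy}. No smoothness is asked of $v$, and only distances measured along the manifold have to be preserved.

\subsection{On Nash's theorem}
Positive reach corresponds to $C^{1,1}$ regularity, and on either side of this class there are embedding theorems in dimensions depending only on $m$. Jacobowitz \cite{Jac} embeds $C^{2,\alpha}$ metrics in the class $C^{2,\alpha}$. K\"all\'en \cite{Kal} embeds $C^\beta$ metrics, for $\beta<2$, in the class $C^{1,\alpha}$ with $\alpha<\beta/2$. Petrunin \cite{Pet} obtains isometric embeddings with positive reach from bounds on curvature derivatives, injectivity radius and volume growth, and singles out $C^{1,1}$ as the important missing case; see also \cite[Question 1.10]{KL}.

Our results show that in this case there is no bound on the dimension, even for metrics known to be realisable. The metrics $g_u$ that we use are $C^1$ with continuous curvature. We make no claim about metrics whose coefficients are $C^2$.

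\subsection{Manifold learning and lower bounds}
Random linear maps give $\delta$-copies in a dimension polynomial in $1/\delta$ \cite{BW,Cla}, and the effect of linear maps on reach is studied in \cite{EW}. The lower bounds on the target dimension in \cite{IST} and \cite{Pet} come from packing arguments. They are global, and they remain bounded as $\delta\to0$ when volume and reach are fixed. The obstruction found here is present in every open piece of the manifold.

\subsection{On prescribed Jacobians}
Forcing a bounded derivative to grow along nested rectangles is the method of Burago and Kleiner \cite{BK} and McMullen \cite{McM}, who used it to find densities that are not Jacobians of bi-Lipschitz maps. Quantitative and generic versions appear in \cite{DKK,Vie}, and Tak\'a\v c \cite{Tak} extended it to sums of Jacobians.

The work closest to ours is that of Cheng \cite{Che}. He used this method to construct complete manifolds, with bounded curvature and positive injectivity radius, having no Euclidean isometric immersion of bounded mean curvature. There the point is that every representation of the curvature as a sum of Jacobians is large. In our examples a small representation exists, and the obstruction concerns the number of its terms. The iteration below is a variant of that in \cite{BK}. What is new is to run it on the mixed derivative alone, and to drive it by a rank count.

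\section{The main theorems, and Gaussian processes}\label{sec:main}

\subsection{Main results}
\begin{theorem}\label{main}
A generic $u\in C^2(M,H)$ has the following property. If $U\subset M$ is open and nonempty, and $v:U\to\R^k$ is a $C^{1,1}$ map with $g_v=g_u$ on $U$, then $k\ge\dim H$.

If such a $u$ is an embedding, then $u(M)$ has positive reach, while every isometric copy of it in $\R^k$, with $k<\dim H$, has reach zero.
\end{theorem}

Embeddings form an open subset of $C^2(M,H)$, which is nonempty when $\dim H\ge2m$ by Whitney's theorem. Thus there are, for example, surfaces in $\R^{1000}$ arbitrarily $C^2$ close to the round sphere which have no isometric copy of positive reach in $\R^{999}$.

\begin{theorem}\label{quant}
There are constants $C,\delta_0>0$, depending only on $M$, with the following property. For every $k\ge1$ and $0<\delta<\delta_0$ there is a smooth embedding $u$ of $M$ into a Euclidean space, with $\|u\|_{C^2}\le C$ and $\reach(u(M))\ge1/C$, such that every $\delta$-copy $S$ of $u(M)$ in $\R^k$ satisfies
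\[
\min\{1,\reach(S)\}\le Ck^{5/2}\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^{1/4}.
\]
\end{theorem}

Hence a reduction of dimension that keeps the reach bounded below needs, in the worst case, at least a constant times $(\log(1/\delta)/\log\log(1/\delta))^{1/10}$ dimensions. We do not claim that these exponents are optimal.

\begin{theorem}\label{rigid}
Let $M=M_1\times M_2$, where both factors have positive dimension, and let $n\ge1$. For a generic pair $(\alpha,\beta)\in C^2(M_1,\R^n)\times C^2(M_2,\R^n)$, the map
\[
u(x,y)=\alpha(x)+\beta(y)
\]
has the following property. If $U\subset M$ is open and connected, and $v:U\to\R^n$ is a $C^{1,1}$ map with $g_v=g_u$ on $U$, then $v=Ou+z_0$ for an orthogonal matrix $O$ and a vector $z_0$.

If such a $u$ is an embedding, then every isometric copy of $u(M)$ in $\R^n$ with positive reach is congruent to it.
\end{theorem}

When $n\ge2m$ the pairs for which $u$ is an embedding form a nonempty open set, since $M_1$ and $M_2$ can be embedded in orthogonal subspaces. In particular, every $\R^n$ with $n\ge4$ contains rigid two-dimensional tori arbitrarily $C^2$ close to the Clifford torus. We do not know whether a generic $C^2$ submanifold, not of this additive form, is rigid.

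\subsection{The parameter $\sigma_c^2(f)$}
For a centered, unit variance Gaussian process $f$ with covariance $\mathcal C$, the induced metric is $g_f(X,Y)=\mathbb E\{Xf\cdot Yf\}$, and
\begin{equation}\label{sigma}
\sigma_c^2(f)=\sup_{x\ne y}\frac{\operatorname{Var}\big(f(y)\mid f(x),\nabla f(x)\big)}{(1-\mathcal C(x,y))^2}.
\end{equation}
The theorem of \cite{AKTW} states that the angular reach $\theta_k$ of the Gaussian embedding satisfies $\cot^2\theta_k\to\sigma_c^2(f)$ almost surely. It is assumed there that $M$ is oriented, that $f$ is $C^3$ with nondegenerate two-jets, and that $\sigma_c^2(f)<\infty$. The next result, proved in the appendix, shows that no exactly isometric version of this theorem can hold in a dimension determined by $M$ and $\sigma_c^2(f)$.

\begin{corollary}\label{gauss}
There is a constant $C$, depending only on $M$, with the following property. For every $k$ and $\ep>0$ there is a smooth, centered, unit variance Gaussian process $f$ on $M$, with nondegenerate two-jets and $\sigma_c^2(f)\le C$, such that every isometric embedding of $(M,g_f)$ in $\R^k$ has reach less than $\ep$.
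\end{corollary}

\section{Computation of the curvature}\label{sec:curv}

Let $Q=[0,1]^2$. A $C^{1,1}$ map $v$ on $Q$ has \emph{second derivatives bounded by $L$} if $|v_{xx}|,|v_{xy}|,|v_{yy}|\le L$ almost everywhere. In that case $v_x$ and $v_y$ are $L$-Lipschitz in each variable. Unless something else is said, $C$ is an absolute constant.

\subsection{Gauss's identity}
Set $\G v=\ip{v_{xx}}{v_{yy}}-|v_{xy}|^2$. For every smooth $\chi$ with compact support in the interior of $Q$,
\begin{equation}\label{gaussid}
\int(\G v)\,\chi=\int\Big(\ip{v_x}{v_y}\chi_{xy}-\tfrac12|v_x|^2\chi_{yy}-\tfrac12|v_y|^2\chi_{xx}\Big).
\end{equation}
For smooth $v$ this follows by integrating by parts twice, and the general case follows by mollification. Thus $\G v$ is determined by $g_v$, and depends continuously on it in a weak sense.

\subsection{A matrix attached to a square}
Fix $n\ge1$ and orthonormal vectors $e_1,\dots,e_n\in H$, and put $e_0=0$. Fix also a smooth $\psi\ge0$ with support in $(0,1)$ and integral one. Let $\phi(t)=\psi(2t)-\psi(2t-1)$, and define
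\[
\phi_0(t)=(n+1)\psi((n+1)t),\qquad \phi_i(t)=(n+1)\phi((n+1)t-i),\quad1\le i\le n .
\]
Then $\int|\phi_i|=1$, and $|\phi_i^{(r)}|\le Cn^{r+1}$ for $r\le2$. The integral $\omega_i=\int\phi_i$ equals $1$ for $i=0$ and $0$ otherwise.

Let $P:[0,1]\to H$ equal $e_i$ on the first half, and $-e_i$ on the second half, of the interval $[i/(n+1),(i+1)/(n+1)]$, for $0\le i\le n$. Then
\begin{equation}\label{P}
|P|\le1,\qquad\int_0^1P\phi_i=e_i,\quad0\le i\le n.
\end{equation}

For a square $R=(x_0,y_0)+[0,\ell]^2\subset Q$, define
\[
G_{ij}(v,R)=\int_Q(\G v)(x_0+\ell s,y_0+\ell t)\,\phi_i(s)\phi_j(t)\,ds\,dt,\qquad0\le i,j\le n .
\]
If the coefficients of $g_u$ and $g_v$ differ by at most $\gamma$ on $R$, then \eqref{gaussid} gives
\begin{equation}\label{close}
|G_{ij}(u,R)-G_{ij}(v,R)|\le Cn^4\gamma\ell^{-2}.
\end{equation}

\subsection{Two curves}\label{sec:curves}
The construction depends on $n$, an amplitude $a\in(0,1]$, an integer $q\ge2$, and a length $\ell_0$ whose reciprocal is an integer.

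Cut $[0,1]$ into intervals of length $\ell_0$. These are both the \emph{horizontal} and the \emph{vertical} intervals of level $0$. Given an interval of level $r$, cut it into $q^5$ equal pieces, and number these from left to right by five digits in base $q$. If the interval is horizontal, the pieces with third digit zero are horizontal intervals of level $r+1$. If it is vertical, the pieces with fifth digit zero are vertical intervals of level $r+1$. In either case they fill a fraction $1/q$ of their parent.

A \emph{square of level $r$} is the product of a horizontal and a vertical interval of level $r$. Its side is $\ell_0q^{-5r}$.

For $x\in[0,1]$, let $[x_0,x_0+\ell]$ be the horizontal interval containing $x$ whose level is highest among the levels $0,\dots,q-1$, and set
\[
A(x)=aP\big((x-x_0)/\ell\big).
\]
This defines a step function. Change it on a set of measure at most $\ell_0q^{-5q}$, so that it becomes smooth, is supported in $(0,1)$, and still satisfies $|A|\le a$. Then, on \emph{every} horizontal interval $[x_0,x_0+\ell]$ of level less than $q$,
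\begin{equation}\label{pattern}
A(x)=aP\big((x-x_0)/\ell\big)\quad\text{outside a subset of measure }2\ell/q .
\end{equation}
Define $B$ in the same way from the vertical intervals. Finally, let $\alpha_*,\beta_*:\R\to H$ solve $\alpha_*''=A$ and $\beta_*''=B$, with value and derivative zero at the origin. On $[-2,3]$ these curves and their first two derivatives are bounded by $3a$, whatever the values of $n$, $q$ and $\ell_0$.

\begin{assumption}\label{u0}
The map $u_0:Q\to H$ is $C^2$, with second derivatives bounded by $L\ge1$. Each of its second derivatives varies by at most $1/q$ on every square of side $\ell_0$. We set
\[
u(x,y)=u_0(x,y)+\alpha_*(x)+\beta_*(y).
\]
\end{assumption}

\section{Four key lemmas and the proof of the main theorem}\label{sec:key}

The first lemma says that the matrix of $u$ has high rank on all the squares of the construction.

\begin{lemma}\label{l1}
Under Assumption \ref{u0}, let $R$ be a square of level less than $q$. Let $h,h',b$ be the values of $\partial_x^2u_0$, $\partial_y^2u_0$, $\partial_x\partial_yu_0$ at a point of $R$. Then
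\[
\Big|G_{ij}(u,R)-\ip{\omega_ih+ae_i}{\omega_jh'+ae_j}+\omega_i\omega_j|b|^2\Big|\le CnL/q .
\]
\end{lemma}

In the next two lemmas $v:Q\to\R^k$ has second derivatives bounded by $L$. For a rectangle $R$, we write $c(R)$ for the mean of $v_{xy}$ over $R$, so that $|c(R)|\le L$. For a square $R$, cut into $q^2$ equal squares $R'$, we set
\[
\ep(R)^2=q^{-2}\sum_{R'}|c(R')-c(R)|^2 .
\]
When this is small, the matrix of $v$ is close to one of low rank.

\begin{lemma}\label{l2}
For every square $R\subset Q$ there are vectors $p_0,\dots,p_n,p_0',\dots,p_n'\in\R^k$ such that
\[
\Big|G_{ij}(v,R)-\ip{p_i}{p'_j}+\omega_i\omega_j|c(R)|^2\Big|\le Cn^4L\big(\ep(R)+L/q\big).
\]
\end{lemma}

When it is not small, the mixed derivative grows.

\begin{lemma}\label{l3}
Every square $R$ of level $r$ contains a square $R^+$ of level $r+1$ with
\[
|c(R^+)|^2\ge|c(R)|^2+\ep(R)^2-8L^2/q .
\]
\end{lemma}

The last lemma converts reach into a bound on second derivatives.

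\begin{lemma}\label{l4}
Let $u:M\to H$ be a $C^2$ embedding whose first and second derivatives are bounded by $\Lambda$ in some chart. Let $v:M\to S\subset\R^k$ be a $\delta$-copy, where $0\le\delta\le1/4$ and $\reach(S)\ge\tau$, with $0<\tau\le1$. Then there is a $C^{1,1}$ map $\bar v:[0,1]^m\to\R^k$ such that, in this chart,
\[
\operatorname{Lip}(d\bar v)\le C/\tau,\qquad|g_{\bar v}-g_u|\le C\sqrt\delta/\tau,
\]
where $C=C(m,\Lambda)$. If $\delta=0$ we can take $\bar v=v$.
\end{lemma}

The first three lemmas combine as follows.

\begin{proposition}\label{key}
Under Assumption \ref{u0}, let $v:Q\to\R^k$ have second derivatives bounded by $L$. Suppose that the coefficients of $g_v$ and $g_u$ differ by at most $\ell_0^2q^{-10q}$.
\begin{enumerate}
\item[(i)] If $k<n$, then $q\le Cn^{10}L^4/a^4$.
\item[(ii)] If $H=\R^n$, $k=n$, $\partial_x\partial_yu_0\equiv0$ and $|c(Q)|\ge\mu>0$, then $q$ is at most a constant depending only on $n,a,L,\mu$.
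\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a square of level less than $q$. With the notation of Lemma \ref{l1}, put
\[
\kappa=|c(R)|^2-|b|^2,\qquad T_{ij}=\ip{\omega_ih+ae_i}{\omega_jh'+ae_j}+\omega_i\omega_j\kappa .
\]
The side of $R$ is at least $\ell_0q^{-5(q-1)}$, so the right side of \eqref{close} is at most $Cn^4q^{-10}$. Lemmas \ref{l1} and \ref{l2} therefore give
\begin{equation}\label{compare}
\max_{i,j}\big|T_{ij}-\ip{p_i}{p'_j}\big|\le C_1n^4L\big(\ep(R)+L/q\big),
\end{equation}
with an absolute constant $C_1\ge1$. The matrix $(\ip{p_i}{p'_j})$ has rank at most $k$. We use this to bound the left side of \eqref{compare} from below.

In case (i), the block $1\le i,j\le n$ of $T$ is $a^2$ times the identity. Its distance, in operator norm, from every singular matrix is at least $a^2$. So the left side of \eqref{compare} is at least $\rho=a^2/n$.

In case (ii), suppose that $|c(R)|\ge\mu$. Since $b=0$, we have $\mu^2\le\kappa\le L^2$. The vectors $e_1,\dots,e_n$ are now a basis of $H$, and
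\[
T=\begin{pmatrix}\ip h{h'}+\kappa&ah^{\mathsf T}\\ah'&a^2I_n\end{pmatrix},\qquad\det T=\kappa a^{2n},\qquad\|T\|\le5L^2 .
\]
The least singular value of this $(n+1)\times(n+1)$ matrix is thus at least $\mu^2a^{2n}(5L^2)^{-n}$. So the left side of \eqref{compare} is at least $\rho=\mu^2a^{2n}(5L^2)^{-n}/(n+1)$.

In either case let $\eta=\rho/(2C_1n^4L)\le1$, and suppose that $q\ge16L^2/\eta^2$. Then $L/q\le\eta$, and \eqref{compare} gives $\ep(R)\ge\eta$. By Lemma \ref{l3},
\[
|c(R^+)|^2\ge|c(R)|^2+\eta^2/2 .
\]
Since $c(Q)$ is the average of $c(R)$ over the squares of level $0$, one of these has $|c(R)|\ge|c(Q)|$. Start from it and apply the last inequality $q$ times. In case (ii) the condition $|c(R)|\ge\mu$ persists at each step. We arrive at a square with $|c|^2\ge q\eta^2/2>L^2$, which is impossible. Hence
\[
q<16L^2/\eta^2=64C_1^2n^8L^4/\rho^2,
\]
and both assertions follow.
\end{proof}

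\begin{proof}[Proof of Theorem \ref{main}]
Choose countably many charts such that every nonempty open subset of $M$ contains the image of $[0,1]^m$ under one of them. In each chart identify $Q$ with $[0,1]^2\times\{0\}$.

Given one of these charts and integers $k<\dim H$ and $L\ge1$, let $F$ be the set of those $u\in C^2(M,H)$ for which some $v:Q\to\R^k$, with second derivatives bounded by $L$, induces the same form on $Q$ as $u$ does. If $u$ fails to have the property in the theorem, then it lies in one of these countably many sets. It therefore suffices to show that $F$ is closed and has empty interior.

Let $u_j\in F$ converge to $u$, and translate the corresponding maps $v_j$ so that they vanish at the origin. Their first derivatives are uniformly bounded and uniformly Lipschitz, so a subsequence converges in $C^1$. The limit shows that $u\in F$.

Next take any $u_0\in C^2(M,H)$ and $a\in(0,1]$. Let $n=k+1$, and let $L'\ge L$ bound the second derivatives of $u_0$ on $Q$. Choose $q$ larger than the bound in Proposition \ref{key}(i) for $n,a,L'$. Then choose $\ell_0$ so small that Assumption \ref{u0} holds. Let $\zeta$ be a fixed smooth cutoff, equal to one on $[0,1]^m$ and supported in $(-1,2)^m$, and put
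\begin{equation}\label{perturb}
u=u_0+\zeta(x_1,\dots,x_m)\big(\alpha_*(x_1)+\beta_*(x_2)\big).
\end{equation}
By the proposition, $u\notin F$. On the other hand, $\|u-u_0\|_{C^2}$ is at most $a$ times a constant depending only on the chart. Since $a$ is arbitrary, $F$ has empty interior.

Finally, by Lemma \ref{l4}, an isometric copy of positive reach is given by a $C^{1,1}$ map with $g_v=g_u$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
In this proof constants may depend on $M$. Fix a chart, a Riemannian distance $d$ on $M$, and a smooth embedding $u_0:M\to\R^{n_0}$. Let $n=k+1$ and $H=\R^{n_0}\oplus\R^n$, with $e_1,\dots,e_n$ in the second summand. Let $q$ be the largest integer with $q^{30q}\le1/\delta$. If $\delta_0$ is small, then $q$ is large and
\begin{equation}\label{qsize}
q\ge C^{-1}\frac{\log(1/\delta)}{\log\log(1/\delta)} .
\end{equation}
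Since $u_0$ is smooth, the condition on $\ell_0$ in Assumption \ref{u0} holds with $\ell_0=1/(Nq)$, for an integer $N$ independent of $k$ and $\delta$. Define $u$ by \eqref{perturb}, with $a=1$.

We have $\|u\|_{C^2}\le C$. The perturbation is orthogonal to $\R^{n_0}$, so $u$ is an embedding, and
\[
|u(y)-u(x)|\ge|u_0(y)-u_0(x)|\ge d(x,y)/C.
\]
By Taylor's theorem, $u(y)-u(x)$ is within $Cd(x,y)^2$ of the tangent space at $u(x)$. Hence $\reach(u(M))\ge1/C$, by \eqref{federer}.

Let $S$ be a $\delta$-copy in $\R^k$. We may suppose that $\tau=\min\{1,\reach(S)\}$ is positive. Restricting the map $\bar v$ of Lemma \ref{l4} to $Q$, we obtain a map with second derivatives bounded by $L=C_2/\tau$, whose form is within $L\sqrt\delta$ of that of $u$. We take $C_2\ge1$ large enough that $L$ also bounds the second derivatives of $u_0$.

We claim that $q\le Cn^{10}L^4$. This is clear if $L>q$. If $L\le q$ then, $q$ being large,
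\[
L\sqrt\delta\le q^{1-15q}\le\ell_0^2q^{-10q},
\]
and the claim is Proposition \ref{key}(i). Thus $\tau\le Cn^{5/2}q^{-1/4}$, and \eqref{qsize} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{l1}}\label{sec:l1}
We have $u_{xx}=\partial_x^2u_0+A(x)$, $u_{yy}=\partial_y^2u_0+B(y)$ and $u_{xy}=\partial_x\partial_yu_0$. By Assumption \ref{u0}, therefore, on $R=(x_0,y_0)+[0,\ell]^2$,
\[
\big|\G u-\ip{h+A(x)}{h'+B(y)}+|b|^2\big|\le CL/q .
\]
By \eqref{P}, \eqref{pattern} and the bound $|\phi_i|\le Cn$,
\[
\Big|\int_0^1\big(h+A(x_0+\ell s)\big)\phi_i(s)\,ds-(\omega_ih+ae_i)\Big|\le Cn/q,
\]
and the same holds for $h'+B$. All the vectors here have norm at most $2L$. Multiplying the first estimate by $\phi_i(s)\phi_j(t)$ and integrating proves the lemma. \qed

\section{Proof of Lemma \ref{l2}}
Replacing $v$ by $\ell^{-2}v(x_0+\ell x,y_0+\ell y)$, we may assume that $R=Q$. Subtracting an affine map, which does not change $\G v$, we may assume that $v$ and its first derivatives vanish at the origin. Write $c=c(Q)$ and $\ep=\ep(Q)$. We compare $v$ with
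\[
w(x,y)=\xi(x)+\xi_1(y)+cxy,\qquad\text{where }\ \xi(x)=v(x,0),\quad\xi_1(y)=v(0,y).
\]
The curves $\xi$ and $\xi_1$ are $C^{1,1}$, and $\G w=\ip{\xi''(x)}{\xi_1''(y)}-|c|^2$. Hence
\begin{equation}\label{Gw}
G_{ij}(w,Q)=\ip{p_i}{p'_j}-\omega_i\omega_j|c|^2,\qquad p_i=\int_0^1\xi''\phi_i,\quad p_j'=\int_0^1\xi_1''\phi_j .
\end{equation}

Consider the function
\[
D(x,y)=v_x(x,y)-w_x(x,y)=v_x(x,y)-v_x(x,0)-cy,
\]
which is $2L$-Lipschitz in each variable. Let $I$ be one of the $q$ intervals of the grid, and let $y$ be a multiple of $1/q$. The mean of $D(\cdot,y)$ over $I$ is
\[
q\int_I\int_0^y(v_{xy}-c)=q^{-1}\sum_{R'\subset I\times[0,y]}\big(c(R')-c\big).
\]
It follows that, everywhere on $I\times[0,1]$,
\[
|D|\le q^{-1}\sum_{R'\subset I\times[0,1]}|c(R')-c|+4L/q .
\]
Integrating, and using the Cauchy--Schwarz inequality, we find that
\[
\|v_x-w_x\|_{L^1(Q)}\le\ep+4L/q.
\]
By symmetry the same bound holds for $v_y-w_y$. The first derivatives of $v$ and $w$ are bounded by $2L$, so the coefficients of $g_v$ and $g_w$ differ in $L^1(Q)$ by at most $4L(\ep+4L/q)$. The second derivatives of $\phi_i(x)\phi_j(y)$ are bounded by $Cn^4$, so \eqref{gaussid} gives
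\[
|G_{ij}(v,Q)-G_{ij}(w,Q)|\le Cn^4L(\ep+L/q).
\]
Together with \eqref{Gw}, this proves the lemma. \qed

\section{Proof of Lemma \ref{l3}}
We use two ways of shrinking a rectangle. First, if a rectangle is cut into equal pieces, then $|c|$ is at least as large on one of the pieces as on the whole. Here we have no control over which piece it is.

Secondly, a thin rectangle can be made thinner at a place of our choosing. If $J=[y_0,y_1]$, then $c(I\times J)$ is the mean over $x\in I$ of
\[
\big(v_x(x,y_1)-v_x(x,y_0)\big)/|J|,
\]
and this function is $2L/|J|$-Lipschitz. So, for every interval $I'\subset I$,
\begin{equation}\label{thin}
|c(I'\times J)-c(I\times J)|\le2L|I|/|J| .
\end{equation}
The same holds with the two variables exchanged.

Now let $R$ have side $\ell$. Below, an interval with subscript $s$ is one of the $q^s$ equal pieces of the corresponding side of $R$. Since
\[
q^{-2}\sum_{R'}|c(R')|^2=|c(R)|^2+\ep(R)^2,
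\]
there is a square $I_1\times J_1$ with $|c(I_1\times J_1)|^2\ge|c(R)|^2+\ep(R)^2$. We shrink it in five steps.
\begin{enumerate}
\item Choose $I_2\subset I_1$ with $|c(I_2\times J_1)|\ge|c(I_1\times J_1)|$.
\item Let $I_3$ be the first piece of $I_2$. By \eqref{thin}, passing to $I_3\times J_1$ changes $c$ by at most $2L/q$.
\item Choose $J_4\subset J_1$ with $|c(I_3\times J_4)|\ge|c(I_3\times J_1)|$.
\item Let $J_5$ be the first piece of $J_4$. By \eqref{thin}, passing to $I_3\times J_5$ changes $c$ by at most $2L|J_4|/|I_3|=2L/q$.
\item Choose $I_5\subset I_3$ with $|c(I_5\times J_5)|\ge|c(I_3\times J_5)|$.
\end{enumerate}
The third digit of $I_5$ and the fifth digit of $J_5$ are zero, so $R^+=I_5\times J_5$ is a square of level $r+1$. We have $|c(R^+)|\ge|c(I_1\times J_1)|-4L/q$. Since $|c|\le L$, this gives $|c(R^+)|^2\ge|c(I_1\times J_1)|^2-8L^2/q$, as required. \qed

\section{Proof of Lemma \ref{l4}}\label{sec:l4}
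We work in the chart, and constants may depend on $m$ and $\Lambda$. The first task is to compare chords of the two manifolds.

Let $\gamma:[0,1]\to H$ be the image under $u$ of the straight segment from $z$ to $z'$. Then
\[
|u(z)-u(z')|^2\le d_u(z,z')^2\le\int_0^1|\gamma'|^2\le|u(z)-u(z')|^2+C|z-z'|^4,
\]
because $\gamma'$ differs from its mean by at most $\sup|\gamma''|\le C|z-z'|^2$. For $p,p'\in S$, writing $d=d_S(p,p')$, we have
\[
d^2-\frac{d^4}{12\tau^2}\le|p-p'|^2\le d^2 .
\]
If $|p-p'|<2\tau$, the left inequality follows from \eqref{blw}, which gives $|p-p'|^2\ge2\tau^2(1-\cos(d/\tau))$. Otherwise it holds because its left side never exceeds $3\tau^2$. Combining these estimates with the definition of a $\delta$-copy, we obtain
\begin{equation}\label{chords}
\Big||v(z)-v(z')|^2-|u(z)-u(z')|^2\Big|\le C\big(\delta|z-z'|^2+\tau^{-2}|z-z'|^4\big).
\end{equation}

Let $\Delta_hv(z)=v(z+h)+v(z-h)-2v(z)$. By the parallelogram law,
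\[
|\Delta_hv(z)|^2=2|v(z+h)-v(z)|^2+2|v(z-h)-v(z)|^2-|v(z+h)-v(z-h)|^2 .
\]
The same identity holds for $u$, and $|\Delta_hu|\le C|h|^2$. So \eqref{chords} shows that
\[
|\Delta_hv(z)|\le Cs^2/\tau\qquad\text{whenever }|h|\le s\text{ and }\sqrt\delta\le s\le1/2 .
\]

For such an $s>0$, let $v_s=v*\varrho_s$, where $\varrho_s$ is a standard even mollifier of radius $s$. The second derivatives of $\varrho_s$ are even and have integral zero. Hence, on $[-1/2,3/2]^m$,
\[
|v_s-v|=\tfrac12\Big|\int\varrho_s(h)\Delta_hv\,dh\Big|\le\frac{Cs^2}\tau,\qquad
|\partial_i\partial_jv_s|=\tfrac12\Big|\int\partial_i\partial_j\varrho_s(h)\Delta_hv\,dh\Big|\le\frac C\tau .
\]
For a unit vector $e$ and $z\in[0,1]^m$, these two bounds and \eqref{chords} give
\[
|\partial_ev_s(z)|=\frac{|v(z+se)-v(z)|}s+O(s/\tau)=\frac{|u(z+se)-u(z)|}s+O(s/\tau)=|\partial_eu(z)|+O(s/\tau).
\]
Also $|\partial_ev_s|\le C$, since $v$ is $C$-Lipschitz. By polarisation, $|g_{v_s}-g_u|\le Cs/\tau$.

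If $\delta>0$, take $\bar v=v_s$ with $s=\sqrt\delta$. If $\delta=0$, let $s\to0$. The maps $v_s$ then converge to $v$ in $C^1$, by the Arzel\`a--Ascoli theorem, and both bounds pass to the limit. \qed

\section{Rigidity in every codimension}\label{sec:rigid}

We now prove Theorem \ref{rigid}. Fix countable atlases of $M_1$ and $M_2$. By a \emph{segment} we mean a straight segment with distinct rational endpoints in one of these charts, parametrised affinely by $[0,1]$. There are countably many segments. A smooth $\R^n$-valued function along a segment extends to the manifold, with its $C^2$ norm multiplied by at most a constant depending on the segment.

\subsection{Two generic properties}
\begin{lemma}\label{r1}
A generic pair $(\alpha,\beta)$ has the following property. If $\sigma_1,\sigma_2$ are segments in $M_1,M_2$, and a $C^{1,1}$ map $v:Q\to\R^n$ induces the same form as $\alpha(\sigma_1(x))+\beta(\sigma_2(y))$, then
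\[
v(1,1)-v(1,0)-v(0,1)+v(0,0)=0 .
\]
\end{lemma}

\begin{proof}
The expression on the left is $c(Q)$. Fix $\sigma_1,\sigma_2$, an integer $L$ and a rational $\mu>0$. Let $F$ be the set of pairs for which there is such a $v$, with second derivatives bounded by $L$ and with $|c(Q)|\ge\mu$. As in the proof of Theorem \ref{main}, $F$ is closed.

Given any pair and any $a\in(0,1]$, put $u_0=\alpha\circ\sigma_1+\beta\circ\sigma_2$, so that $\partial_x\partial_yu_0=0$. Let $L'\ge L$ bound the second derivatives of $u_0$. Take $q$ larger than the bound in Proposition \ref{key}(ii) for $n,a,L',\mu$, and then $\ell_0$ as in Assumption \ref{u0}. Adding extensions of $\alpha_*$ and $\beta_*$ to $\alpha$ and $\beta$ produces a pair outside $F$, at distance $O(a)$ from the given one. Thus each of the countably many sets $F$ is nowhere dense.
\end{proof}

\begin{lemma}\label{r2}
A generic $\alpha\in C^2(M_1,\R^n)$ has the following property. For every nonempty open $U_1\subset M_1$, no nonzero quadratic form on $\R^n$ vanishes on all of $d\alpha(TU_1)$. In particular, this set spans $\R^n$. The same holds for $\beta$.
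\end{lemma}

\begin{proof}
Fix a segment $\sigma$. The set of $\alpha$ for which some quadratic form of norm one vanishes on all values of $(\alpha\circ\sigma)'$ is closed, by compactness. The tuples of $n(n+1)/2$ vectors $z_l$ for which the matrices $z_lz_l^{\mathsf T}$ are linearly independent are dense, being the complement of the zero set of a nonzero polynomial. An arbitrarily small change in $\alpha$ makes the values of $(\alpha\circ\sigma)'$ at $n(n+1)/2$ given points into such a tuple. So the closed set has empty interior. Since every nonempty open set contains a segment, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Let $(\alpha,\beta)$ have the properties in the two lemmas, and let $v$ be as in the theorem. Take a product $U_1\times U_2\subset U$ of coordinate balls. By Lemma \ref{r1},
\[
v(x,y)-v(x,y')-v(x',y)+v(x',y')=0
\]
for rational points $x,x'\in U_1$ and $y,y'\in U_2$. By continuity this holds for all points. Hence $v(x,y)=\tilde\alpha(x)+\tilde\beta(y)$ on $U_1\times U_2$, and the equation $g_v=g_u$ implies that
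\begin{equation}\label{twopoint}
\ip{d\tilde\alpha(X)}{d\tilde\beta(Y)}=\ip{d\alpha(X)}{d\beta(Y)},\qquad|d\tilde\alpha(X)|=|d\alpha(X)|,
\end{equation}
for all $X\in TU_1$ and $Y\in TU_2$, whatever their base points.

By Lemma \ref{r2} we can choose $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ so that both the $d\alpha(X_i)$ and the $d\beta(Y_j)$ are bases of $\R^n$. By \eqref{twopoint}, the matrix $\ip{d\tilde\alpha(X_i)}{d\tilde\beta(Y_j)}$ is invertible, so the $d\tilde\beta(Y_j)$ also form a basis. There is therefore a linear map $O$ with
\[
\ip{Oz}{d\tilde\beta(Y_j)}=\ip z{d\beta(Y_j)},\qquad z\in\R^n,\quad1\le j\le n .
\]
The first equation of \eqref{twopoint} shows that $d\tilde\alpha=O\,d\alpha$. The second then says that the quadratic form $|Oz|^2-|z|^2$ vanishes on $d\alpha(TU_1)$. By Lemma \ref{r2}, $O$ is orthogonal. Returning to the first equation, we see that $d\tilde\beta(Y)-O\,d\beta(Y)$ is orthogonal to the spanning set $O\,d\alpha(TU_1)$, and so is zero.

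Thus $dv=O\,du$ on $U_1\times U_2$. The values of $du$ span $\R^n$ over every nonempty open set, so the matrices $O$ belonging to overlapping products agree. Since $U$ is connected, one matrix serves throughout, and $v-Ou$ is constant. The last assertion of the theorem follows from Lemma \ref{l4}. \qed

\section*{Appendix}
We prove Corollary \ref{gauss}. Let $u:M\to\R^N$ be the embedding of Theorem \ref{quant}, with $\delta$ so small that the bound there is less than $\min\{1,\ep\}$, and let $\tau\ge1/C$ be its reach. Let $\Phi$ be the centered Gaussian field on $\R^N$ with covariance $e^{-|z-z'|^2/2}$, and set $f=\Phi\circ u$.

Then $f$ is smooth, has unit variance, and induces the metric $g_u$. Its two-jets are nondegenerate, since those of $\Phi$ are and $u$ is an immersion. An isometric copy is a $\delta$-copy, so it only remains to bound $\sigma_c^2(f)$.

Fix $x\ne y$, and put $z=u(y)-u(x)$ and $s=|z|^2$. Let $z^\top$ be the component of $z$ tangent to $u(M)$ at $u(x)$. By \eqref{federer}, $|z^\top|^2\ge s-s^2/(4\tau^2)$. Hence
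\[
\operatorname{Var}\big(f(y)\mid f(x),\nabla f(x)\big)=1-e^{-s}-e^{-s}|z^\top|^2\le1-(1+s)e^{-s}+\frac{s^2e^{-s}}{4\tau^2}.
\]
We have $1-(1+s)e^{-s}\le2(1-e^{-s/2})^2$, because $e^s-4e^{s/2}+3+s$ vanishes at zero and has derivative $(e^{s/2}-1)^2$. We also have $s^2e^{-s}/4\le(1-e^{-s/2})^2$, because $s/2\le e^{s/2}-1$. Since $\mathcal C(x,y)=e^{-s/2}$, it follows from \eqref{sigma} that
\[
\sigma_c^2(f)\le2+\tau^{-2}\le2+C^2 .
\]
This completes the proof. \qed

\end{document}
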